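\documentclass[a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Hn}{\mathscr H^{\oplus n}}
\newcommand{\D}{\mathscr D^H}
\newcommand{\Gs}{\overline G^{\,*}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}

\title{Stochastic integration with respect to fractional processes:\\ finite cotype and property $(\alpha)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

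\begin{document}
\maketitle

\begin{abstract}
Wiener integration in a Banach space $X$ with respect to a cylindrical fractional process from a finite Wiener chaos is studied. \v Coupek, Maslowski, and Ondrej\'at proved that integrability is equivalent to $\gamma$-radonification if $X$ is $n$-good and has the approximation property. It is shown here that the approximation property is never needed and that, for $n\ge2$, the equivalence holds for all such processes exactly when $X$ has Pisier's property $(\alpha)$. The main result concerns processes with independent components whose kernels respect translations and dilations of time, such as the fractionally filtered generalized Hermite processes. For these, $\gamma$-radonification is necessary for integrability in every Banach space and sufficient in every space of finite cotype. Finite cotype cannot be weakened for any non-Gaussian mixing process of this class. In particular, all UMD spaces and all Schatten classes $\mathscr S^p$, $1\le p<\infty$, are covered.
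\end{abstract}

\section{Introduction}

Let $Z$ be a $U$-cylindrical process with the covariance of a fractional Brownian motion of Hurst index $H\in(0,1)$, and let it live in the sum $\Hn$ of the Wiener chaoses of orders at most $n$. A deterministic integrand $G$ on an interval $T$ with values in a Banach space $X$ determines an operator $\Gs$ on a Hilbert space $\D(T;U)$ that depends on $Z$ only through its covariance. The main theorem of \v Coupek, Maslowski, and Ondrej\'at \cite[Theorems 3.18 and 3.19]{CMO} states that
\begin{equation}\label{eq:char}
G\text{ is integrable with respect to }Z\quad\Longleftrightarrow\quad \Gs\in\gamma(\D(T;U);X),
\end{equation}
with equivalent norms, provided that $X$ has the approximation property and is \emph{$n$-good}. The latter means that the norm of $\sum_i\varepsilon_ix_i$ in $L^2(\Omega;X)$ is, up to uniform constants, the same for all orthonormal families $(\varepsilon_i)$ in $\Hn$. Both assumptions are verified in \cite{CMO} for the classical function spaces. For Gaussian noise, criteria of this kind need no geometric assumption; see \cite{NW,BNS,IR}. The present article determines what is needed for non-Gaussian noise.

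If nothing more is known about $Z$, the answer is given in Theorem~\ref{thm:alpha}. The approximation property can be dropped. For $n\ge2$, the $n$-good spaces are the spaces with Pisier's property $(\alpha)$, and no other space satisfies \eqref{eq:char} for all $Z$. This part rests on known tools, namely decoupling and the description of iterated $\gamma$-spaces by Kalton and Weis; see \cite{Maas}. Property $(\alpha)$ is restrictive. It fails in the Schatten class $\mathscr S^p$ for every $p\ne2$, and hence in some UMD spaces.

The examples that motivate the theory have more structure, since their kernels transform in a prescribed way under the maps $t\mapsto at+b$. Such processes go back to \cite{Dob,MO} and are called \emph{equivariant} here. They include the Rosenblatt and Hermite processes and all the fractionally filtered generalized Hermite processes of \cite{BT}. The main result, Theorem~\ref{thm:main}, states the following for $Z$ with independent equivariant components.
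\begin{itemize}
\item The implication $\Rightarrow$ in \eqref{eq:char} holds in \emph{every} Banach space.
\item The implication $\Leftarrow$ holds in every Banach space of \emph{finite cotype}.
\item If some component is non-Gaussian and mixing, then $\Leftarrow$ fails in every other Banach space.
\end{itemize}
Thus \eqref{eq:char} holds for a Hermite process of order at least two if and only if $X$ has finite cotype. No regularity of the kernels is assumed, and the constants do not depend on the kernels or on $H$.

The moment formulas for Banach-valued chaoses in \cite{ALM,Zhao} do not settle this question, because they contain the mean of the norm as one of their terms, and this mean is the quantity to be estimated. Two other results are proved instead. By Proposition~\ref{prop:dec}, an equivariant kernel of order $k$ is a sum of $k$ kernels, the $j$-th of which is well behaved as a Gaussian sum in the $j$-th variable when the other variables are frozen. Freezing produces a random operator, and by Proposition~\ref{prop:mult} such operators act boundedly on $\gamma$-norms if $X$ has finite cotype. The latter is a noncommutative form of the comparison of random sums due to Maurey and Pisier \cite{MP}.

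Equivariant processes are self-similar with stationary increments. Whether every process in a finite chaos that has these two properties in law is equivariant is not decided here, and Theorem~\ref{thm:main} is claimed only for equivariant processes.

\emph{Organization of the article.} Section~\ref{sec:prel} contains the definitions and a reduction to finite sums. The kernels are decomposed in Section~\ref{sec:dec}. The integration theorems are proved in Section~\ref{sec:int} and applied to stochastic convolution in Section~\ref{sec:conv}. An estimate for tensors on which the decomposition is based is proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prel}

\begin{notation}
Spaces are real unless they are explicitly complexified, and intervals have non-empty interior. The symbols $g_i,g_j',g_{ij}$ denote independent standard Gaussian variables. The norm of $L^r(\Omega;X)$ is $\|\cdot\|_{L^r}$, the $\gamma$-radonifying norm is $\|\cdot\|_\gamma$, and the Schatten $p$-norm is $|\cdot|_p$. The ideal property $\|RB\|_\gamma\le\|R\|_\gamma\|B\|$ is used without comment. We put $[k]=\{1,\dots,k\}$.
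\end{notation}

\subsection{Finite Wiener chaos and geometry of Banach spaces}

Let $V$ be an infinite-dimensional separable Hilbert space and $W$ a $V$-isonormal process that generates the underlying $\sigma$-field. Let $\mathscr H_k$ be the $k$-th chaos and $\Hn=\bigoplus_{k\le n}\mathscr H_k$. Denote by $\Phi_k$ the multiple Wiener--It\^o integral, normalized to be a unitary map from the symmetric tensors in $V^{\otimes k}$ onto $\mathscr H_k$. Its decoupled version is the isometry on $V^{\otimes k}$ given by $\tilde\Phi_k(v_1\otimes\dots\otimes v_k)=W^1(v_1)\cdots W^k(v_k)$, where the $W^i$ are independent copies of $W$. The following facts hold for every Banach space $X$, with constants independent of $X$.
\begin{itemize}
\item[(C1)] All $L^r$-norms, $0<r<\infty$, are equivalent on $\Hn\otimes X$. Moreover, there is $\delta_n>0$ such that, for $\eta\in\Hn\otimes X$, the bound $\mathbb P(\|\eta\|>\theta)\le\delta_n$ implies $\|\eta\|_{L^2}\le\sqrt2\,\theta$; see \cite[Proposition 2.2 and Remark 2.3]{CMO}.
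\item[(C2)] The chaos components $\eta_k$ of $\eta\in\Hn\otimes X$ satisfy $\|\eta_k\|_{L^2}\lesssim_n\|\eta\|_{L^2}$. Indeed, $\|\sum_ks^k\eta_k\|_{L^2}\le\|\eta\|_{L^2}$ for $0<s\le1$ by contractivity of the Ornstein--Uhlenbeck semigroup, and Lagrange interpolation applies.
\item[(C3)] For symmetric $h_i\in V^{\otimes k}$ and $x_i\in X$, one has $\|\sum_i\Phi_k(h_i)x_i\|_{L^2}\eqsim_k\|\sum_i\tilde\Phi_k(h_i)x_i\|_{L^2}$; see \cite[Theorem 4.2.7]{PG} or \cite[Theorem 3.2]{Maas}.
\end{itemize}

The space $X$ has \emph{cotype} $q\in[2,\infty)$ with constant $c_q$ if $(\sum_i\|x_i\|^q)^{1/q}\le c_q\|\sum_i\epsilon_ix_i\|_{L^q}$ for all finite sums with independent random signs $\epsilon_i$. If $X$ has no finite cotype, then it contains $2$-isomorphic copies of $\ell^\infty_N$ for all $N$; see \cite{MP}. The space has \emph{property $(\alpha)$} if, uniformly over finite sums,
\begin{equation}\label{eq:alpha}
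\Big\|\sum_{i,j}g_ig'_jx_{ij}\Big\|_{L^2}\eqsim\Big\|\sum_{i,j}g_{ij}x_{ij}\Big\|_{L^2}.
\end{equation}
This is the Gaussian form of the property introduced in \cite{Pis}, and it implies finite cotype. UMD spaces and the classes $\mathscr S^p$, $1\le p<\infty$, have finite cotype, while $\mathscr S^p$ has property $(\alpha)$ only for $p=2$; see \cite[Chapter 7]{HNVW} and \cite{NVW}.

\subsection{Wiener integration for cylindrical fractional processes}

Let $U\neq\{0\}$ be a separable Hilbert space. A \emph{$U$-cylindrical $H$-fractional process} is a family of centered variables $Z_t(u)$, linear in $u\in U$, with
\[
\E Z_s(u)Z_t(v)=\tfrac12\big(|s|^{2H}+|t|^{2H}-|t-s|^{2H}\big)\ip uv .
\]
Let $\D(T)$ be the completion of the step functions on $T$ in the norm induced by this covariance. It is a subspace of $\D(\R)$, and the norm is a constant multiple of $\||\zeta|^{1/2-H}\hat f(\zeta)\|_{L^2(\R)}$; see \cite[Proposition 2.6]{CMO}. The map $\mathbf 1_{[s,t)}\otimes u\mapsto Z_t(u)-Z_s(u)$ extends to an isometry $I_T$ from $\D(T;U)=\D(T)\otimes U$ into $L^2(\Omega)$. Its range is in $\Hn$ if $Z$ lives in $\Hn$.

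By \cite[Proposition 3.7 and Lemma 3.8]{CMO}, the \emph{weakly integrable} integrands $G$ correspond one-to-one to the bounded operators $\overline G:X^*\to\D(T;U)$, and this may be taken as their definition. Such a $G$ is \emph{integrable} if there is a strongly measurable $X$-valued variable $\xi=\int_TG\,dZ$ with
\begin{equation}\label{eq:def}
\ip\varphi\xi=I_T(\overline G\varphi)\quad\text{almost surely, for every }\varphi\in X^*.
\end{equation}
The condition $\Gs\in\gamma(\D(T;U);X)$ includes the requirement that $\Gs$ takes values in $X$.

Since $\xi$ is separably valued, \eqref{eq:def} shows that it is almost surely a Borel function of countably many of the variables $Z_t(u)$. Hence integrability and the law of $\xi$ depend only on the law of $Z$.

For $\eta\in L^2(\Omega;X)$, define $R_\eta:\D(T;U)\to X$ by $R_\eta f=\E[I_T(f)\eta]$. Consider the estimates
\begin{align}
\|R_\eta\|_\gamma&\le C\|\eta\|_{L^2},&&\eta\in\Hn\otimes X,\label{eq:L}\\
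\Big\|\sum_{i=1}^mI_T(f_i)x_i\Big\|_{L^2}&\le C\Big\|\sum_{i=1}^mf_i\otimes x_i\Big\|_\gamma,&&f_i\in\D(T;U),\ x_i\in X.\label{eq:U}
\end{align}
In \eqref{eq:L}, the variable $\eta$ need not be a Wiener integral. This is what makes the approximation property unnecessary.

\begin{lemma}\label{lem:red}
Let $Z$ live in $\Hn$, and let $G$ be weakly integrable.
\begin{enumerate}
\item If $G$ is integrable, then its integral $\xi$ lies in the $L^2$-closure of $\Hn\otimes X$, $\|\xi\|_{L^r}\eqsim_{n,r}\|\xi\|_{L^2}$ for $0<r<\infty$, and $\Gs=R_\xi$.
\item If \eqref{eq:L} holds and $G$ is integrable, then $\Gs$ is $\gamma$-radonifying and $\|\Gs\|_\gamma\le C\|\xi\|_{L^2}$.
\item If \eqref{eq:U} holds and $\Gs$ is $\gamma$-radonifying, then $G$ is integrable and $\|\xi\|_{L^2}\le C\|\Gs\|_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose unit functionals $\varphi_i$ that norm a separable subspace carrying $\xi$, and choose $\theta$ with $\mathbb P(\|\xi\|>\theta)\le\delta_n$. By (C1), applied to $(\ip{\varphi_i}\xi)_{i\le N}\in\Hn\otimes\ell^\infty_N$, and by monotone convergence, $\xi\in L^2(\Omega;X)$.

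Let $(v_i)$ be an orthonormal basis of $V$ and $\xi_m=\E[\xi\mid W(v_1),\dots,W(v_m)]$. Then $\xi_m\to\xi$ in $L^2(\Omega;X)$. Every $\ip\varphi{\xi_m}$ belongs to the finite-dimensional space of polynomials of degree at most $n$ in $W(v_1),\dots,W(v_m)$, so $\xi_m\in\Hn\otimes X$. Equivalence of moments passes to the limit by (C1). Also, $\ip\varphi{R_\xi f}=\ip{\overline G\varphi}f$ by \eqref{eq:def}. This proves the first claim.

Under \eqref{eq:L}, the operators $R_{\xi_m}$ form a Cauchy sequence in the $\gamma$-norm, and they converge to $R_\xi$ in the operator norm. This proves the second claim. For the third, approximate $\Gs$ in the $\gamma$-norm by operators of finite rank. Their integrals converge in $L^2(\Omega;X)$ by \eqref{eq:U}, and the limit satisfies \eqref{eq:def}.
\end{proof}

\subsection{Equivariant processes}

Let $\mathbb A$ be the group of maps $t\mapsto at+b$, $a>0$, $b\in\R$, written as pairs $(a,b)$. It acts on $\D(\R)$ by the orthogonal operators $\lambda(a,b)f=a^{-H}f((\cdot-b)/a)$.

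\begin{definition}\label{def:eq}
A scalar $H$-fractional process $(z_t)_{t\in\R}$ is \emph{equivariant of order at most $n$} if it has the law of $\sum_{k=1}^n\Phi_k(h_{k,t})$, where the symmetric tensors $h_{k,t}\in V^{\otimes k}$ satisfy
\begin{equation}\label{eq:equiv}
\rho(a,b)^{\otimes k}h_{k,t}=a^{-H}(h_{k,at+b}-h_{k,b})
\end{equation}
for some strongly continuous orthogonal representation $\rho$ of $\mathbb A$ on $V$. It is called \emph{mixing} if $\rho$ can be chosen so that no non-zero vector is fixed by all $\rho(1,b)$.

A cylindrical process $Z$ has \emph{independent equivariant components of order at most $n$} if there is an orthonormal basis $(e_l)$ of $U$ such that the processes $Z(e_l)$ are independent and equivariant of order at most $n$. They need not have the same law.
\end{definition}

For an equivariant process, the map $\mathbf 1_{[s,t)}\mapsto h_{k,t}-h_{k,s}$ extends to a contraction $J:\D(\R)\to V^{\otimes k}$. By \eqref{eq:equiv}, it is an \emph{intertwiner}, that is, $J\lambda(\tau)=\rho(\tau)^{\otimes k}J$ for all $\tau\in\mathbb A$.

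\begin{example}
Let $V=L^2(\R)$ and $\rho(a,b)v=a^{-1/2}v((\cdot-b)/a)$. The fractionally filtered generalized Hermite processes of \cite{BT} have, up to symmetrization and normalization, the kernels
\[
h_{k,t}(y)=\int_\R\big[(t-u)_+^\beta-(-u)_+^\beta\big]\,p(u-y_1,\dots,u-y_k)\,du .
\]
Here $p$ is homogeneous of degree $\alpha$, $H=\alpha+\beta+k/2+1$, and $x_+^0$ means $\mathbf 1_{\{x>0\}}$. The substitution $u\mapsto(u-b)/a$ gives \eqref{eq:equiv}. Hence these processes, and in particular all those in \cite[Example 2.5]{CMO}, are equivariant and mixing.
\end{example}

\section{Decomposition of equivariant kernels}\label{sec:dec}

Let $V_0,\dots,V_k$ be separable Hilbert spaces and put $V_A=\bigotimes_{i\in A}V_i$. Elements $\psi$ of the algebraic tensor product of $V_0,\dots,V_k$ are called \emph{finite tensors}. Linear functionals $J$ on it are called \emph{tensors}.

For a non-empty proper subset $A$ of $\{0,\dots,k\}$, let $J^A$ be $J$ viewed as an operator $V_{A^c}\to V_A$, and let $\|J\|_A\in[0,\infty]$ be its operator norm. Operators $V_0\to V_{[k]}$ are identified with tensors, so that $\|J\|=\|J\|_{[k]}$. For a finite tensor, the norm $|\psi|_2=|\psi^A|_2$ does not depend on $A$.

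For $j\in[k]$, let $\psi^{(j)}:V_0\to V_j$ be the random operator obtained by contracting the factors $i\in[k]\setminus\{j\}$ of $\psi$ with independent isonormal processes $W^i$. Put
\[
N_j(\psi)=\E|\psi^{(j)}|_1,\qquad\|J\|_{(j)}=\sup\{\ip J\psi:N_j(\psi)\le1\}.
\]
These norms are invariant under orthogonal maps of the individual factors. Two further properties are needed. First,
\begin{equation}\label{eq:flat}
\|J\|_A\le\|J\|_{(j)}\qquad\text{whenever }j\in A\subseteq[k].
\end{equation}
Indeed, if $\psi=v\otimes w$ with $v\in V_A$ and $w\in V_{A^c}$, then $\psi^{(j)}$ has rank at most one and $N_j(\psi)\le\|v\|\|w\|$. Second, if $V_i=\bigoplus_lV_{i,l}$ for every $i$ and $J_l$ is a tensor on $V_{0,l},\dots,V_{k,l}$, then
\begin{equation}\label{eq:sum}
\Big\|\bigoplus_lJ_l\Big\|_{(j)}\le\sup_l\|J_l\|_{(j)}.
\end{equation}
To see this, let $\psi_l$ be the $l$-th diagonal block of $\psi$. Then $\psi_l^{(j)}$ is a conditional expectation of the $l$-th diagonal block of $\psi^{(j)}$. The trace norm of an operator dominates the sum of the trace norms of its diagonal blocks, so $\sum_lN_j(\psi_l)\le N_j(\psi)$.

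\begin{definition}
A tensor $J$ is \emph{splittable with constant $L$} if, for every partition $\mathcal P$ of $[k]$, one can write $J=\sum_{A\in\mathcal P}J_A$ with $\|J_A\|\le L$ and $\|J_A\|_A\le L$.
\end{definition}

The next result is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:approx}
For every $k$ and $\varepsilon>0$ there is a constant $C$ such that
\[
\ip J\psi\le\varepsilon|\psi^{[k]}|_1+C\sum_{j=1}^kN_j(\psi)
\]
for every tensor $J$ that is splittable with constant $1$ and every finite tensor $\psi$.
\end{proposition}

From now on in this section, $V_0=\D(\R)$, $V_1=\dots=V_k=V$, and $\rho$ is as in Definition~\ref{def:eq}. The following lemma uses the admissibility calculus for wavelets, cf.\ \cite{DM}. The idea is that if several frequencies add up to $\zeta$, then one of them is at least comparable to $\zeta$.

\begin{lemma}\label{lem:split}
Every bounded intertwiner $J:\D(\R)\to V^{\otimes k}$ is splittable with constant $\sqrt{2k}\,\|J\|$.
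\end{lemma}

\begin{proof}
All spaces are complexified in this proof.

\emph{Step 1.} Let $\sigma$ be a strongly continuous unitary representation of $\mathbb A$, and write $\sigma(1,b)=e^{ibD}$. By the Gelfand--Naimark theorem \cite[Section 6.7]{Fol}, the restriction of $\sigma$ to $(\ker D)^\perp$ is a direct sum of copies of the two representations $v\mapsto a^{1/2}e^{ib\zeta}v(a\zeta)$ on $L^2(0,\infty)$ and $L^2(-\infty,0)$. Let $d\mu=a^{-2}da\,db$. For each of these two, Plancherel's theorem in $b$ gives equality in
\begin{equation}\label{eq:adm}
\int_{\mathbb A}|\ip w{\sigma(\tau)v}|^2\,d\mu(\tau)\le2\pi\|w\|^2\,\big\||D|^{-1/2}v\big\|^2 .
\end{equation}
By the Minkowski and Cauchy--Schwarz inequalities, \eqref{eq:adm} holds for $\sigma$, all $w$, and all $v\perp\ker D$.

The weighted Fourier transform identifies $\lambda$ with the same formula on $L^2(\R)$. In this model, fix $f_0$ with $2\pi\int|f_0|^2|\zeta|^{-1}d\zeta=1$ over each half-line. The same computation gives $\int|\ip f{\lambda(\tau)f_0}|^2d\mu=\|f\|^2$ for all $f$. Therefore, every bounded operator $B$ from $\D(\R)$ to a Hilbert space satisfies
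\begin{equation}\label{eq:HS}
|B|_2^2=\int_{\mathbb A}\|B\lambda(\tau)f_0\|^2\,d\mu(\tau).
\end{equation}

\emph{Step 2.} Let $D_i$ be the generator of $\rho(1,b)$ acting on the $i$-th factor of $V^{\otimes k}$. The $D_i$ commute; put $D_A=\sum_{i\in A}D_i$ and, similarly, $\zeta_A=\sum_{i\in A}\zeta_i$ for $\zeta\in\R^k$. Enumerate the blocks of a partition $\mathcal P$. For $A\in\mathcal P$, consider the set of $\zeta$ such that $\zeta_{[k]}\ne0$ and $A$ is the first block with $|\zeta_A|\ge|\zeta_{[k]}|/k$. Let $\chi_A$ be the joint spectral projection of this set.

The set is invariant under multiplication by non-zero reals. Hence $\chi_A$ commutes with $\rho^{\otimes k}$ and with complex conjugation, and $J_A=\chi_AJ$ is a real intertwiner of norm at most $\|J\|$. Since $\lambda$ has no translation-invariant vector, the range of $J$ is orthogonal to $\ker D_{[k]}$. Thus $\sum_AJ_A=J$.

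Let $w\in V_A$ be a unit vector. Contracting $J_A$ with $w$ gives an operator $B:\D(\R)\to V_{[k]\setminus A}$, and $\|J_A\|_A=\sup_w|B|_2$. Expand $J_Af_0=\sum_mv_m\otimes u_m$, where $(u_m)$ is an orthonormal basis of $V_{[k]\setminus A}$. By \eqref{eq:HS}, \eqref{eq:adm}, and the definition of $\chi_A$,
\begin{align*}
|B|_2^2=\sum_m\int_{\mathbb A}|\ip w{\rho(\tau)^{\otimes A}v_m}|^2d\mu
&\le2\pi\big\||D_A|^{-1/2}J_Af_0\big\|^2\\
&\le2\pi k\big\||D_{[k]}|^{-1/2}J_Af_0\big\|^2
=2\pi k\big\|J_A|\zeta|^{-1/2}f_0\big\|^2\le2k\|J\|^2.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:dec}
Every bounded intertwiner $J:\D(\R)\to V^{\otimes k}$ can be written as $J=J_1+\dots+J_k$ with $\|J_j\|_{(j)}\le C_k\|J\|$, where $C_k$ depends only on $k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:split} and Proposition~\ref{prop:approx}, there is $C=C(k)$ with
\[
\ip J\psi\le\tfrac12\|J\|\,|\psi^{[k]}|_1+C\|J\|\sum_jN_j(\psi).
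\]
Extend $J$ by the Hahn--Banach theorem from the diagonal of the space of $(k+1)$-tuples of finite tensors. This gives tensors $K_0,\dots,K_k$ with
\[
J=K_0+\dots+K_k,\qquad\|K_0\|\le\tfrac12\|J\|,\qquad\|K_j\|_{(j)}\le C\|J\|\quad(j\in[k]).
\]
The set of such tuples is convex and compact for pointwise convergence. It is preserved by the action $K\mapsto\rho(\tau)^{\otimes k}K\lambda(\tau)^{-1}$, because $J$ is fixed. By the Markov--Kakutani theorem, the tuples fixed by all translations form a non-empty compact convex set. The translations are a normal subgroup, so the dilations preserve this set, and a second application of the theorem gives a tuple fixed by $\mathbb A$.

For this tuple, $K_0$ is an intertwiner of norm at most $\frac12\|J\|$. Repeat the construction with $K_0$ in place of $J$, and so on. Summing the resulting geometric series proves the claim with $C_k=2C$.
\end{proof}

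\section{Wiener integration in Banach spaces}\label{sec:int}

\subsection{Random multipliers}

For diagonal operators with independent symmetric entries, the next result is the comparison theorem of \cite{MP}; see also \cite[Chapter 7]{HNVW}. No commutativity is assumed here.

\begin{proposition}\label{prop:mult}
Let $X$ have cotype $q$ and let $r>q$. Let $M:F\to F'$ be a random operator between finite-dimensional Hilbert spaces with $\|\E(M^*M)^{r/2}\|\le1$. Then every $R:F\to X$ satisfies
\[
\big(\E\|RM^*\|_\gamma^q\big)^{1/q}\le C\|R\|_\gamma,
\]
where $C$ depends only on $q$, $r$, and $c_q$.
\end{proposition}

\begin{proof}
Put $\ell(R)=\|Rg\|_{L^q}$, where $g$ is a standard Gaussian vector in the domain of $R$. This norm has the ideal property and is equivalent to $\|R\|_\gamma$ by (C1). Moreover, $\ell(RM^*)=\ell(R(M^*M)^{1/2})$.

Fix $R$ with $\ell(R)=1$. Let $K$ be the least constant such that
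\[
\|\ell(RP)\|_{L^q}\le K\|\E P\|^{1/q}
\]
for all random orthogonal projections $P$ on $F$. It is finite because $\mathbb P(P\neq0)\le\E\tr P\le\|\E P\|\dim F$.

Let $S\ge0$ be a random operator with $\|\E S^r\|\le B$. Then $S=\int_0^\infty\mathbf 1_{(s,\infty)}(S)\,ds$ and $\|\E\mathbf 1_{(s,\infty)}(S)\|\le Bs^{-r}$. Hence, for every $s_0>0$,
\begin{equation}\label{eq:layer}
\|\ell(RS)\|_{L^q}\le s_0+KB^{1/q}\int_{s_0}^\infty s^{-r/q}\,ds .
\end{equation}
It therefore suffices to bound $K$ in terms of $q$, $r$, and $c_q$.

Let $\delta=\|\E P\|>0$ and $N=\lfloor1/\delta\rfloor$. Let $P_1,\dots,P_N$ be independent copies of $P$ on a product space, and put $\Sigma=\sum_iP_i$. We claim that $\|\E\Sigma^m\|\le b_m$, where $b_m$ is the number of partitions of $[m]$.

View $P_i$, and the averaging $\E_i$ over the $i$-th coordinate, as operators on the space of $F$-valued square integrable functions. Then $\E_i$ commutes with $P_{i'}$ for $i'\ne i$, and
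\[
\|\E_iP_i\E_i\|=\delta,\qquad\|\E_iP_i\|=\|P_i\E_i\|=\delta^{1/2}.
\]
In the product $\E P_{i_1}\cdots P_{i_m}\E$, where $\E=\prod_i\E_i$, move each $\E_i$ inwards from both sides until it meets $P_i$. It follows that the product has norm at most $\delta^p$ if $p$ distinct indices occur. A partition of $[m]$ into $p$ blocks is the equality pattern of at most $N^p$ multi-indices, and $N\delta\le1$. This proves the claim.

Take $m=\lceil r/2\rceil$. Then \eqref{eq:layer} applies to $S=\Sigma^{1/2}$ with $B=1+b_m$. Let $g^1,\dots,g^N$ be independent standard Gaussian vectors in $F$. Given the $P_i$ and the signs $\epsilon_i$, the vector $\sum_i\epsilon_iP_ig^i$ is Gaussian with covariance $\Sigma$. The cotype inequality therefore gives
\[
N\,\E\,\ell(RP)^q=\sum_i\E\|RP_ig^i\|^q\le c_q^q\,\E\,\ell(R\Sigma^{1/2})^q .
\]
Since $1/N\le2\delta$, we obtain
\[
K\le2^{1/q}c_q\Big(s_0+K(1+b_m)^{1/q}\int_{s_0}^\infty s^{-r/q}\,ds\Big).
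\]
Choose $s_0$ so that the coefficient of $K$ on the right is at most $\frac12$. Then $K\le2^{1+1/q}c_qs_0$.
\end{proof}

The moment assumption is checked by the pairing argument of Buchholz \cite{Buch}.

\begin{lemma}\label{lem:mom}
Let $V_0,\dots,V_k$ be finite-dimensional, let $\|J\|_{(j)}\le1$, and put $M=J^{(j)}$. Then $\|\E(M^*M)^m\|\le((2m-1)!!)^{k-1}$ for every $m\in\mathbb N$.
\end{lemma}

\begin{proof}
By Wick's formula, $\E(M^*M)^m$ is a sum of $((2m-1)!!)^{k-1}$ terms. A term is given by one pairing of the $2m$ factors for each $i\in[k]\setminus\{j\}$. Read the product from right to left, and carry along a copy of $V_i$ for each pair of the $i$-th pairing of which exactly one member has been read.

At a given factor, let $B$ be the set of those $i$ whose partner has already been read, and let $B'=[k]\setminus(B\cup\{j\})$. A factor $M$ acts as $J^{B'\cup\{j\}}:V_0\otimes V_B\to V_j\otimes V_{B'}$, and a factor $M^*$ acts as the adjoint of $J^{B\cup\{j\}}$. On the other carried spaces, both act as the identity. By \eqref{eq:flat}, each term is a product of contractions.
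\end{proof}

\subsection{Equivariant processes}

\begin{theorem}\label{thm:main}
Let $H\in(0,1)$, let $T$ be an interval, and let $X$ be a Banach space. Let $Z$ be a $U$-cylindrical $H$-fractional process with independent equivariant components of order at most $n$. Let $G$ be weakly integrable and $0<r<\infty$.
\begin{enumerate}
\item If $G$ is integrable, then $\Gs\in\gamma(\D(T;U);X)$ and
\[
\|\Gs\|_\gamma\le C_{n,r}\Big\|\int_TG\,dZ\Big\|_{L^r}.
\]
\item If $X$ has cotype $q<\infty$ and $\Gs\in\gamma(\D(T;U);X)$, then $G$ is integrable and
\[
\Big\|\int_TG\,dZ\Big\|_{L^r}\le C_{n,r,q,c_q}\|\Gs\|_\gamma .
\]
\item If $X$ has no finite cotype and some component $Z(e_l)$ is mixing and not Gaussian, then some $G$ with $\Gs\in\gamma(\D(T;U);X)$ is not integrable.
\end{enumerate}
\end{theorem}

\begin{proof}
Only the law of $Z$ matters, so the components may be realized on mutually orthogonal subspaces of $V$. Then $I_T(f)=\sum_{k=1}^n\Phi_k(J_kf)$, where $J_k$ is the restriction to $\D(T;U)$ of a direct sum of contractive intertwiners. By Proposition~\ref{prop:dec} and \eqref{eq:sum},
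\begin{equation}\label{eq:dec}
J_k=\sum_{j=1}^kJ_{k,j},\qquad\|J_{k,j}\|_{(j)}\le C_k .
\end{equation}

\emph{Step 1: Necessity.} By Lemma~\ref{lem:red}, it suffices to prove \eqref{eq:L} with $C$ depending only on $n$. By (C2) and density, we may assume that $\eta=\sum_s\Phi_k(h_s)x_s$, where $k\in[n]$ and the $h_s$ are finite symmetric tensors. Then $R_\eta f=\sum_s\ip{J_kf}{h_s}x_s$.

Let $(f_i)$ be an orthonormal basis of $F=\operatorname{span}\{J_k^*h_s\}$. By the Hahn--Banach theorem in $\gamma(F;X)$, there are $\varphi_i\in X^*$ such that
\[
\sum_i\ip{\varphi_i}{R_\eta f_i}=\|R_\eta\|_\gamma,\qquad\sum_i\ip{\varphi_i}{Sf_i}\le\|S\|_\gamma\quad\text{for all }S:F\to X.
\]
Put $\psi=\sum_{i,s}\ip{\varphi_i}{x_s}f_i\otimes h_s$. By \eqref{eq:dec},
\[
\|R_\eta\|_\gamma=\ip{J_k}\psi\le C_k\sum_jN_j(\psi).
\]
Let $S_j:V\to X$ be the random operator obtained from $\sum_sh_s\otimes x_s$ by contracting the factors $i\neq j$ with $W^i$. For every contraction $B:F\to V$,
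\[
\tr(B^*\psi^{(j)})=\sum_i\ip{\varphi_i}{S_jBf_i}\le\|S_j\|_\gamma .
\]
Hence $|\psi^{(j)}|_1\le\|S_j\|_\gamma$. By (C3),
\[
N_j(\psi)\le\big(\E\|S_j\|_\gamma^2\big)^{1/2}=\Big\|\sum_s\tilde\Phi_k(h_s)x_s\Big\|_{L^2}\lesssim_k\|\eta\|_{L^2}.
\]

\emph{Step 2: Sufficiency.} By Lemma~\ref{lem:red}, it suffices to prove \eqref{eq:U}. We may assume that $(f_i)$ is an orthonormal basis of a finite-dimensional space $F$. Put $R=\sum_if_i\otimes x_i$. By (C3) and \eqref{eq:dec}, it is enough to estimate
\[
\Big\|\sum_i\tilde\Phi_k(J_{k,j}f_i)x_i\Big\|_{L^2}.
\]
By approximation, $J_{k,j}$ may be replaced with its restriction to $F$ and a finite-dimensional subspace of $V$. This does not increase $\|\cdot\|_{(j)}$. With $M=J_{k,j}^{(j)}$, the sum is then $RM^*W^j$, and $M$ is independent of the standard Gaussian vector $W^j$. Its norm thus equals $(\E\|RM^*\|_\gamma^2)^{1/2}$. Apply Lemma~\ref{lem:mom} with an integer $m>q/2$, and then Proposition~\ref{prop:mult} with the exponent $2m$. This gives the bound $C\|R\|_\gamma$.

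\emph{Step 3: Optimality.} It suffices to consider integrands that involve only the given component $z$. Suppose that every $R\in\gamma(\D(T);X)$ has an integral $\xi_R$. By Lemma~\ref{lem:red} and the closed graph theorem, $\|\xi_R\|_{L^2}\le C\|R\|_\gamma$.

Fix $N\ge2$ and choose $x_1,\dots,x_N\in X$ with $\max_i|t_i|\le\|\sum_it_ix_i\|\le2\max_i|t_i|$. For $L>1$, choose $\tau\in\mathbb A$ such that the unit vectors $f_i=\lambda(\tau)\mathbf 1_{[iL,iL+1)}$, $i\le N$, are supported in $T$. Put $R=\sum_if_i\otimes x_i$. The maximum of $N$ standard Gaussian variables has $L^2$-norm $O(\sqrt{\log N})$, whatever their correlations. Hence, by equivariance,
\begin{equation}\label{eq:max}
\E\max_{i\le N}|z_{iL+1}-z_{iL}|\le\|\xi_R\|_{L^2}\le C'\sqrt{\log N}.
\end{equation}

The variable $z_{iL+1}-z_{iL}$ arises from $z_1$ by replacing $W$ with $W\circ\rho(1,iL)$. Since $z$ is mixing, $\rho(1,b)\to0$ weakly as $|b|\to\infty$, by the Gelfand--Naimark theorem and the Riemann--Lebesgue lemma. Approximating $z_1$ in $L^2$ by polynomials in finitely many $W(v)$, we see that the $N$ increments converge in law, as $L\to\infty$, to independent copies of $z_1$. So \eqref{eq:max} holds for such copies.

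On the other hand, $z_1\notin\mathscr H_1$, since otherwise \eqref{eq:equiv} would make $z$ Gaussian. A variable in $\mathscr H^{\oplus m}\setminus\mathscr H^{\oplus(m-1)}$ exceeds $t$ in modulus with probability at least $\exp(-ct^{2/m})$ for large $t$; see \cite[Theorem 6.12]{Jan}. Here $m\ge2$, so the expected maximum of $N$ independent copies of $|z_1|$ is at least $c'\log N$ for large $N$. This is a contradiction.
\end{proof}

\subsection{General fractional processes}

\begin{theorem}\label{thm:alpha}
Fix $H$, $T$, $U$, and $n\ge2$. The following are equivalent for a Banach space $X$.
\begin{enumerate}
\item $X$ has property $(\alpha)$.
\item $X$ is $n$-good.
\item The equivalence \eqref{eq:char} holds for every $U$-cylindrical $H$-fractional process that lives in $\Hn$ and every weakly integrable $G$.
\end{enumerate}
In this case, $\|\int_TG\,dZ\|_{L^r}\eqsim\|\Gs\|_\gamma$ for every $0<r<\infty$.
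\end{theorem}

\begin{proof}
For $\eta\in\Hn\otimes X$, define $\hat\eta:\Hn\to X$ by $\hat\eta(\varepsilon)=\E[\varepsilon\eta]$. If $\eta=\sum_i\varepsilon_ix_i$ with orthonormal $\varepsilon_i$, then $\|\hat\eta\|_\gamma=\|\sum_ig_ix_i\|_{L^2}$. Thus $X$ is $n$-good exactly when
\begin{equation}\label{eq:good}
\|\eta\|_{L^2}\eqsim\|\hat\eta\|_\gamma,\qquad\eta\in\Hn\otimes X.
\end{equation}

Assume property $(\alpha)$. For $\eta\in\mathscr H_k\otimes X$, \eqref{eq:good} follows from (C3) and $k-1$ conditional applications of \eqref{eq:alpha}; cf.\ \cite[Sections 2.2 and 3]{Maas}. In general, each side of \eqref{eq:good} is equivalent to its maximum over the chaos components, by (C2) and the ideal property. Hence $X$ is $n$-good.

Assume \eqref{eq:good}. Then \eqref{eq:L} holds because $R_\eta=\hat\eta I_T$. Also \eqref{eq:U} holds, because $\hat\eta=(\sum_if_i\otimes x_i)I_T^*$ for $\eta=\sum_iI_T(f_i)x_i$. Lemma~\ref{lem:red} gives the third statement and the equivalence of norms.

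Finally, assume the third statement. Take orthonormal $f_{ij}\in\D(T;U)$ and take $g_i,g'_j$ in $\mathscr H_1$. Extend $f_{ij}\mapsto g_ig'_j$ to an isometry $I:\D(\R;U)\to\mathscr H_1\oplus\mathscr H_2$. Then $Z_t(u)=I(\mathbf 1_{[0,t)}\otimes u)$, with $\mathbf 1_{[0,t)}=-\mathbf 1_{[t,0)}$ for $t<0$, is an $H$-fractional process with $I_T(f_{ij})=g_ig'_j$.

Suppose that \eqref{eq:alpha} fails. Then there are disjoint finite sets $B_m\subset\mathbb N$ and vectors $x_{ij}$ such that
\[
\xi_m=\sum_{i,j\in B_m}g_ig'_jx_{ij},\qquad R_m=\sum_{i,j\in B_m}f_{ij}\otimes x_{ij}
\]
satisfy one of the following for all $m$.
\begin{itemize}
\item $\|\xi_m\|_{L^2}\le2^{-m}$ and $\|R_m\|_\gamma\ge m$. Then $\xi=\sum_m\xi_m$ is the integral of the integrand with $\Gs=R_\xi$. This operator is not $\gamma$-radonifying, since the $R_m$ are its restrictions.
\item $\|R_m\|_\gamma\le2^{-m}$ and $\|\xi_m\|_{L^2}\ge m$. Then $\Gs=\sum_mR_m$ is $\gamma$-radonifying. An integral $\xi$ would be square integrable and satisfy $\E[\xi\mid g_i,g_i',\,i\in B_m]=\xi_m$, which is impossible.
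\end{itemize}
Both cases contradict \eqref{eq:char}.
\end{proof}

\begin{remark}\label{rem:sharp}
The last argument shows that \eqref{eq:char} forces property $(\alpha)$ whenever the range of $I_T$ contains all the products $g_ig'_j$. This has two consequences for Theorem~\ref{thm:main}.

First, independence of the components cannot be omitted. A counterexample is $Z_t(e_i\otimes e_j)=g_iB^j_t$ on $U=\ell^2\otimes\ell^2$, where the $B^j$ are independent fractional Brownian motions, independent of the $g_i$.

Second, stationarity of increments cannot replace equivariance, even for a scalar process. Let $\sigma_1$ be the counting measure on $2\mathbb Z$ convolved with the law of $\sum_{m\ge1}\epsilon_m2^{1-2m}$, and let $\sigma_2$ be the law of $\sum_{m\ge1}\epsilon_m2^{-2m}$. Addition is an isomorphism from $\sigma_1\otimes\sigma_2$ onto half of the Lebesgue measure. Let $V_i$ consist of the $v\in L^2(\sigma_i;\mathbb C)$ with $v(-\zeta)=\overline{v(\zeta)}$, on which translations act by $e^{ib\zeta}$. The weighted Fourier transform then gives a unitary $J:\D(\R)\to V_1\otimes V_2$ that intertwines translations. The process $z_t=\tilde\Phi_2(J\mathbf 1_{[0,t)})$ is $H$-fractional and has stationary increments, but \eqref{eq:char} holds for it on $T=\R$ only if $X$ has property $(\alpha)$.
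\end{remark}

\section{Stochastic convolution}\label{sec:conv}

Let $S$ be a strongly continuous semigroup on $X$ and $\varPhi:U\to X$ a bounded operator. As in \cite[Section 4]{CMO}, put $Y^Z_t=\int_0^tS(t-\cdot)\varPhi\,dZ$ whenever the integrand is integrable. Let $B$ be a $U$-cylindrical fractional Brownian motion with the same Hurst index as $Z$.

\begin{corollary}
Let $Z$ have independent equivariant components of order at most $n$. If $Y_t^Z$ is well defined, then so is $Y^B_t$. If $X$ has finite cotype, then the converse holds as well, and
\[
\|Y^Z_t-Y^Z_s\|_{L^r}\eqsim\|Y^B_t-Y^B_s\|_{L^r},\qquad0<r<\infty,
\]
whenever these variables are defined. The constants depend only on $n$, $r$, $q$, and $c_q$.
\end{corollary}

\begin{proof}
The operator $\overline G$ associated with an integrand is the same for $Z$ and for $B$. After extension by zero, $Y_t-Y_s$ is a Wiener integral over $\R$. Apply Theorem~\ref{thm:main} to both processes.
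\end{proof}

Consequently, in spaces of finite cotype, every existence criterion and every moment bound for increments that is known for fractional Brownian noise holds for Hermite noise too. The same is true of the H\"older continuity obtained from such bounds by the Kolmogorov--Chentsov theorem.

\appendix
\section{An estimate for splittable tensors}\label{app}

In this appendix, Proposition~\ref{prop:approx} is proved. The argument is an operator version of the uncrossing of cuts in a graph.

\subsection{Families of projections}

Two sets $A,B$ \emph{cross} if $A\cap B$, $A\setminus B$, and $B\setminus A$ are non-empty. For an orthogonal projection $E$, write $E^\perp=1-E$.

\begin{lemma}\label{lem:cuts}
Let $S$ be a non-empty finite set. Let $E_A$, $\emptyset\ne A\subseteq S$, be orthogonal projections in an arbitrary Hilbert space $\mathcal K$ with the following properties.
\begin{itemize}
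\item[\rm(P1)] $E_A$ and $E_B$ commute if $A$ and $B$ are nested or disjoint.
\item[\rm(P2)] If $A$ and $B$ cross, then $\ran E_AE^\perp_{A\setminus B}\perp\ran E_BE^\perp_{B\setminus A}$ and $\ran E_AE^\perp_{A\cap B}\perp\ran E_BE^\perp_{A\cup B}$.
\end{itemize}
Put $\mathcal G_j=\bigcap_{A\ni j}\ker E_A$ and, for a family $\mathcal P$ of disjoint sets, $E_{\mathcal P}=\prod_{A\in\mathcal P}E_A$. Then the closed span $\mathcal L$ of the spaces $\mathcal G_j$, $j\in S$, and $\ran E_{\mathcal P}$, $\mathcal P$ a partition of $S$, is equal to $\mathcal K$.
\end{lemma}

\begin{proof}
We use induction on $|S|$. The case $|S|=1$ is clear.

\emph{Step 1.} Fix $\emptyset\neq A\subsetneq S$. For $\emptyset\ne B\subseteq S\setminus A$, put $R_B=E_{B\cup A}E_B^\perp$, $L_B=E_BE^\perp_{B\cup A}$, and
\[
E'_B=E_B+R_B=E_{B\cup A}+L_B .
\]
This is a projection with kernel $\ker E_B\cap\ker E_{B\cup A}$. We show that the $E'_B$ satisfy (P1) and (P2) on $S\setminus A$.

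If $B$ and $C$ are disjoint, then $R_BR_C=0$ by (P2) for $B\cup A$ and $C\cup A$. If $B\subsetneq C$, then $R_BL_C=0$ by (P2) for $B\cup A$ and $C$. In both cases, the other pairs of summands commute by (P1). Hence $E'_B$ and $E'_C$ commute.

Next, let $B$ and $D$ be nested and let $x\in\ran E'_B\cap\ker E'_D$. Then $x$ is the sum of a vector in $\ran E_B$ and a vector in $\ran E_{B\cup A}$, both of which lie in $\ker E_D\cap\ker E_{D\cup A}$. Indeed, use $x=L_Bx+E_{B\cup A}x$ if $D\subseteq B$, and $x=E_Bx+R_Bx$ if $D\supseteq B$. If $B$ and $C$ cross, then each of $B,B\cup A$ crosses each of $C,C\cup A$. The differences, the intersection, and the union of such a pair are those of $B$ and $C$, possibly with $A$ added. So (P2) for these four pairs gives (P2) for $E'_B$ and $E'_C$.

\emph{Step 2.} For non-empty $A\subseteq S$, put
\[
\mathcal M_A=\ran E_A\cap\bigcap_{\emptyset\ne A'\subsetneq A}\ker E_{A'} .
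\]
We claim that $\mathcal M_A\subseteq\mathcal L$. For $A=S$, use the trivial partition. Otherwise, $\mathcal M_A$ is invariant under all $E'_B$ by (P1), and the induction hypothesis applies on $\mathcal M_A$. It remains to treat two kinds of vectors.

Let $j\in S\setminus A$, and let $x\in\mathcal M_A$ satisfy $E'_Bx=0$ for all $B\ni j$. For such $B$, we have $E_Bx=E_{B\cup A}x=0$. If $\emptyset\ne A'\subsetneq A$, then $x\in\ran E_AE^\perp_{A\setminus A'}$, so (P2) for $A$ and $B\cup A'$ gives $E_{B\cup A'}x=E_{B\cup A'}E_B^\perp x=0$. Thus $x\in\mathcal G_j$.

Now let $\mathcal P$ be a partition of $S\setminus A$ and $x\in\mathcal M_A$. Since $R_BR_C=0$ for distinct blocks,
\[
E'_{\mathcal P}x=E_{\mathcal P}E_Ax+\sum_{B\in\mathcal P}E_{B\cup A}E_{\mathcal P\setminus\{B\}}E_B^\perp x .
\]
Each term lies in the range of the projection of a partition of $S$. This proves the claim.

\emph{Step 3.} By (P1), $\ran E_A$ is contained in the closed span of $\mathcal M_A$ and the spaces $\ran E_{A'}$, $A'\subsetneq A$. Induction on $|A|$ gives $\ran E_A\subseteq\mathcal L$ for all $A$. Hence $\mathcal L^\perp\subseteq\bigcap_A\ker E_A\subseteq\mathcal G_j\subseteq\mathcal L$, so that $\mathcal L^\perp=\{0\}$.
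\end{proof}

\subsection{Truncation of singular values}

For a matrix $M$ with singular values $s_1\geq s_2\geq\dots$ and for $t>0$, put $\Theta_t(M)=\sum_i\min(s_i^2,s_i^4/t^2)$. Weyl's inequality $s_{2i-1}(M'+M'')\le s_i(M')+s_i(M'')$ gives
\begin{equation}\label{eq:theta}
\Theta_t(M'+M'')\le8|M'|_2^2+32t^{-2}|M''|_4^4 .
\end{equation}
The next lemma uses truncation and fourth moments, as in the proofs of noncommutative Khintchine inequalities; cf.\ \cite{HM}.

\begin{lemma}\label{lem:theta}
Every finite tensor $x$ satisfies $\E\Theta_t(x^{(j)})\le64^{k-1}\sum_{j\in A\subseteq[k]}\Theta_t(x^A)$.
\end{lemma}

\begin{proof}
Let $M=\sum_ig_iM_i$, and let $R$ and $C$ be the block row and the block column with entries $M_i$. Put $p=\mathbf 1_{[0,t^2]}(RR^*)$, $p'=\mathbf 1_{[0,t^2]}(C^*C)$, and $M''=pMp'$. Then
\[
\E|M-M''|_2^2\le|(1-p)R|_2^2+|C(1-p')|_2^2 .
\]
With $K_i=pM_ip'$, Wick's formula and the Cauchy--Schwarz inequality give
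\[
\E|M''|_4^4\le\tr\Big(\sum_iK_iK_i^*\Big)^2+2\tr\Big(\sum_iK_i^*K_i\Big)^2\le|pR|_4^4+2|Cp'|_4^4 .
\]
By \eqref{eq:theta}, $\E\Theta_t(M)\le64(\Theta_t(R)+\Theta_t(C))$. Apply this conditionally to each of the $k-1$ contracted factors in turn. The row and the column correspond to placing that factor in the domain and in the range, respectively.
\end{proof}

\subsection{Proof of the estimate}

\begin{lemma}\label{lem:tracial}
For every $k$ and $\varepsilon>0$ there is a constant $C$ such that
\[
\ip J\psi\le\varepsilon\sqrt d\,|\psi|_2+C\sum_jN_j(\psi)
\]
whenever $J$ is splittable with constant $1$ and $\psi$ is a finite tensor with $\operatorname{rank}\psi^{[k]}\le d$.
\end{lemma}

\begin{proof}
Restriction to subspaces preserves splittability. So if the claim fails, there are finite-dimensional spaces $V_i^\nu$, numbers $d_\nu\ge\dim V_0^\nu$, tensors $J_\nu$ splittable with constant $1$, and tensors $\psi_\nu$ such that
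\[
|\psi_\nu|_2^2=d_\nu,\qquad\ip{J_\nu}{\psi_\nu}>\varepsilon d_\nu+\nu\sum_jN_j(\psi_\nu),\qquad\nu\in\mathbb N.
\]
Since $|J_\nu|_2^2\le d_\nu$, it follows that $N_j(\psi_\nu)/d_\nu\to0$.

Let $\mathcal K$ be the Hilbert space ultraproduct, along a free ultrafilter, of the spaces $V_0^\nu\otimes\dots\otimes V_k^\nu$ with the norms $d_\nu^{-1/2}|\cdot|_2$. Limits in $\nu$ are taken along this ultrafilter. The classes $J,\psi\in\mathcal K$ satisfy $\ip J\psi\ge\varepsilon$. We show that $\ip J\psi=0$.

For $\emptyset\neq A\subsetneq\{0,\dots,k\}$, let $\mathcal B_A$ be the closure of the set of classes that have a representative with $\sup_\nu\|x_\nu\|_A<\infty$. Let $E_A$ be the projection onto $\mathcal B_A^\perp$, and note that $E_A=E_{A^c}$.

\emph{Step 1: Property (P1).} Let $p=(p_\nu)$ be projections in $V_A^\nu$ of rank at most $\theta d_\nu$. Since $|p_\nu y_\nu|_2\le\sqrt{\theta d_\nu}\,\|y_\nu\|_A$, approximation shows that
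\begin{equation}\label{eq:small}
\sup_p\|py\|_{\mathcal K}\to0\quad\text{as }\theta\to0,\qquad\text{for every }y\in\mathcal B_A .
\end{equation}
For $x=(x_\nu)$, let $Q^t=(Q^t_\nu)$ be the spectral projections of $x_\nu^A(x_\nu^A)^*$ for the interval $(t^2,\infty)$. Their ranks are $O(d_\nu/t^2)$, and $x-Q^tx\in\mathcal B_A$. The projections decrease in $t$, so $Q^tx$ converges as $t\to\infty$. By \eqref{eq:small}, the limit is orthogonal to $\mathcal B_A$. Therefore
\begin{equation}\label{eq:lim}
E_Ax=\lim_{t\to\infty}Q^tx .
\end{equation}
If $A\subseteq B$ or $A\subseteq B^c$, then $\|(1-Q_\nu^t)x_\nu\|_B\le\|x_\nu\|_B$. Thus $E_A^\perp$ leaves $\mathcal B_B$ invariant, and so it commutes with $E_B$.

\emph{Step 2: Property (P2).} Let $a,b,c,e$ be a partition of $\{0,\dots,k\}$ into non-empty sets. We show that
\[
x\in\ran E_{a\cup b}\cap\mathcal B_a,\quad y\in\ran E_{b\cup c}\cap\mathcal B_c\qquad\Longrightarrow\qquad\ip xy=0 .
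\]
The computation is closely related to the operator form of weak monotonicity of entropy in \cite{LKH}.

Let $Q^t$ be associated with $x$ and $a\cup b$ as in Step 1. The partial trace of $Q_\nu^t$ over $V_b^\nu$ is a positive operator on $V_a^\nu$ with trace $O(d_\nu/t^2)$. Its spectral projection $p^t_\nu$ for $(1/t,\infty)$ therefore has rank $O(d_\nu/t)$. By \eqref{eq:small} and \eqref{eq:lim}, the vectors $x^t=(1-p^t)Q^tx$ converge to $x$ as $t\to\infty$.

Expand $Q^t_\nu x_\nu$ in an orthonormal basis of $\ran Q^t_\nu$, and view tensors with two factors as matrices. This gives
\[
x^t_\nu=\sum_su_s\otimes v_s,\qquad u_s:V^\nu_b\to V^\nu_a,\quad v_s:V^\nu_e\to V^\nu_c,\qquad\sum_su_su_s^*\le\frac1t,\quad\sum_s|v_s|_2^2\le|x_\nu|_2^2 .
\]
In the same way, $y$ is the limit of vectors $y^t$ with $y^t_\nu=\sum_mu'_m\otimes v'_m$, where $u'_m:V_b^\nu\to V_c^\nu$ and $v'_m:V_e^\nu\to V_a^\nu$ satisfy the analogous bounds. By the Cauchy--Schwarz inequality,
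\[
|\ip{x^t_\nu}{y^t_\nu}|=\Big|\sum_{s,m}\ip{u_s^*v'_m}{(u'_m)^*v_s}\Big|
\le\Big(\sum_{s,m}|u_s^*v'_m|_2^2\Big)^{1/2}\Big(\sum_{s,m}|(u'_m)^*v_s|_2^2\Big)^{1/2}\le\frac{|x_\nu|_2|y_\nu|_2}t .
\]
Hence $\ip xy=0$.

For crossing $A,B\subseteq[k]$, the choice $(a,b,c)=(A\setminus B,A\cap B,B\setminus A)$ gives the first relation in (P2). The choice $(a,b,c)=(A\cap B,A\setminus B,(A\cup B)^c)$ gives the second.

\emph{Step 3: Conclusion.} Lemma~\ref{lem:cuts} applies with $S=[k]$. Every $\mathcal G_j$ is orthogonal to every $\ran E_{\mathcal P}$, because $j$ belongs to a block of $\mathcal P$. By splittability, $J\in\sum_{A\in\mathcal P}\mathcal B_A$, so $J\perp\ran E_{\mathcal P}$ for every partition $\mathcal P$. Consequently, $J$ lies in the closed span of the $\mathcal G_j$. It remains to show that $\psi\perp\mathcal G_j$.

Let $x\in\mathcal G_j$ and $j\in A\subseteq[k]$. Then $x\in\mathcal B_A$. If $x'$ has a representative with $\|x'_\nu\|_A\le L$, then \eqref{eq:theta} gives
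\[
\lim_\nu\Theta_t(x_\nu^A)/d_\nu\le8\|x-x'\|_{\mathcal K}^2+32t^{-2}L^2\|x'\|_{\mathcal K}^2 .
\]
So the left-hand side tends to zero as $t\to\infty$. By Lemma~\ref{lem:theta}, the same is true of $\lim_\nu\E\Theta_t(x_\nu^{(j)})/d_\nu$. Splitting $x_\nu^{(j)}$ at the singular value $t$, we obtain
\[
|\ip{x_\nu}{\psi_\nu}|=\big|\E\tr\big((x_\nu^{(j)})^*\psi_\nu^{(j)}\big)\big|\le tN_j(\psi_\nu)+\big(\E\Theta_t(x_\nu^{(j)})\big)^{1/2}|\psi_\nu|_2 .
\]
Divide by $d_\nu$, take the limit in $\nu$, and let $t\to\infty$. This gives $\ip x\psi=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Let $s_1\ge s_2\ge\dots$ be the non-zero singular values of $\psi^{[k]}$, with singular vectors $f_i\in V_0$. For $l\ge0$, let $\Pi_l$ be the projection onto $\operatorname{span}\{f_i:2^l\le i<2^{l+1}\}$, and put $\psi_l=\psi^{[k]}\Pi_l$. Then $\psi=\sum_l\psi_l$ and
\begin{equation}\label{eq:dyadic}
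\sum_l2^{l/2}|\psi_l|_2\le\sum_l2^ls_{2^l}\le2|\psi^{[k]}|_1 .
\end{equation}

Fix $j$, an integer $m\ge1$, and a realization $M$ of $\psi^{(j)}$. Let $F_l$ be the projection onto the sum of the ranges of $M\Pi_0,\dots,M\Pi_l$, with $F_l=0$ for $l<0$. Its rank is less than $2^{l+1}$, and
\[
M\Pi_l=(F_l-F_{l-m})M\Pi_l+F_{l-m}M\Pi_l .
\]
When $l$ runs through one residue class modulo $m$, the projections $F_l-F_{l-m}$ are mutually orthogonal, and so are the $\Pi_l$. Hence the trace norms of the first terms, summed over all $l$, are at most $m|M|_1$. The trace norm of the second term is at most $2^{(l-m+1)/2}|M\Pi_l|_2$. Taking expectations and using \eqref{eq:dyadic}, we get
\[
\sum_lN_j(\psi_l)\le mN_j(\psi)+2^{(3-m)/2}|\psi^{[k]}|_1 .
\]
Apply Lemma~\ref{lem:tracial} to each $\psi_l$, with $d=2^l$ and with $\varepsilon/4$ in place of $\varepsilon$. Summation gives
\[
\ip J\psi\le\Big(\frac\varepsilon2+kC2^{(3-m)/2}\Big)|\psi^{[k]}|_1+Cm\sum_jN_j(\psi),
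\]
and it remains to choose $m$ large.
\end{proof}

\end{document}
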